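\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title[Non-vanishing of pullbacks of Saito--Kurokawa lifts]{Pullbacks of Saito--Kurokawa lifts and the non-vanishing problem for $\GL_2\times\GL_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Saito--Kurokawa eigenform of level one vanishes on the diagonal $\cH\times\cH$ only if its weight is $10$ or $14$. We also solve the analogous problem, in all weights, for newforms whose level is odd, squarefree and divisible by $3$, $5$ or $7$; here there is exactly one vanishing form. It follows that, apart from these three exceptions, every newform $f$ of such a level and of weight $2k-2$, $k$ even, has a non-zero central value $L(f\otimes\Ad(g),k-1)$ with $g$ of weight $k$.
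\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 2$ be an even integer, let $N\geq 1$ be odd and squarefree, and let $f\in S_{2k-2}(N)$ be a normalized newform. The Saito--Kurokawa lift of $f$ is a Siegel cusp form $F=\mathrm{SK}(f)$ of degree $2$, weight $k$ and level $\Gamma_0^{(2)}(N)$, well defined up to a scalar. Its pullback to the diagonal,
\[
F^{\circ}(\tau,\tau') := F\left(\begin{pmatrix}\tau & 0\\ 0&\tau'\end{pmatrix}\right), \qquad \tau,\tau'\in\cH,
\]
lies in $S_k(N)\otimes S_k(N)$. By a formula of Ichino \cite{Ichino} and its extensions to higher level \cite{Chen,PdV1,PdV2,AD25}, the spectral coefficients of $F^{\circ}$ are essentially square roots of the central values
\[
L(f\otimes \Ad(g),k-1),
\]
where $g$ runs through the newforms of weight $k$ and level dividing $N$. This paper is about deciding when $F^{\circ}$ is identically zero.

In level one, the problem was studied by Liu and Young \cite{LY}. They conjectured that the normalized $L^2$-mass of $F^\circ$ tends to $2$ as $k\to\infty$, and this is known on average over $f$ (see \cite{LY,BKY}). They also showed that the pullback map on the space of all lifts has a kernel of dimension $\dim M_{k-10}(1)$, which is about one half of the total dimension. Hence about half of the eigenforms, at least, have a non-zero pullback \cite[Theorem 1.9]{LY}. What is left open there is whether this large kernel contains any eigenform. It does for $k=10$ and $k=14$, simply because $S_k(1)=0$. For general $N$, Anamby and Das \cite[Section 2]{AD25} conjecture that $F^\circ$ does not vanish. They deduce this for $k=2$ from a theorem of Arakawa and B\"ocherer \cite{AB}, and they prove it for more than one seventh of the newforms of prime level.

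Our main result gives the complete answer in level one, and for all levels having a small prime factor.

\begin{theorem}\label{thm:main}
Suppose that $N=1$, or that $N$ is divisible by $3$, $5$ or $7$. Then $F^{\circ}=0$ if and only if
\[
(N,k)\in\{(1,10),\ (1,14),\ (3,4)\}.
\]
\end{theorem}

In each of the three exceptional cases there is a single newform $f$, and $S_k(N)=0$. Thus the pullback vanishes only when it has to. In level one we prove more: if $k\neq 10,14$, then one of $25$ explicit Fourier coefficients of $F^\circ$, the same ones for all weights, is non-zero (see Theorem \ref{thm:levelone}). We do not treat the levels $N>1$ prime to $105$.

In terms of $L$-functions, the theorem has the following consequence, which involves no average over $f$ and no unproved hypothesis.

\begin{theorem}\label{thm:Lvalues}
Let $N$ be as in Theorem \ref{thm:main}, and suppose that $(N,k)$ is not one of the three exceptional pairs. Then for every newform $f\in S_{2k-2}(N)$ there is a newform $g$ of weight $k$ and level dividing $N$ such that
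\[
L(f\otimes\Ad(g),k-1)\neq 0 .
\]
\end{theorem}

The difficult case of Theorem \ref{thm:main} is $N=1$, and the proof is $2$-adic. The vanishing of $F^\circ$ imposes linear relations on the coefficients $c(D)$ of the form of weight $k-1/2$ attached to $f$. Using the description by Nicolas and Serre \cite{NS} of the Hecke algebra modulo $2$, we express the $c(D)$ with $D$ odd, up to the two factors $c(3)$ and $c(7)$, as integral polynomials in three parameters: the weight, and the eigenvalues at $3$ and $5$. The relations then become equations in these parameters and in $c(7)/c(3)$. We do not know the polynomials explicitly, but six test forms of weight at most $14$ give enough information on their values and derivatives. It turns out that a quantity which must equal $2^{k-2}$ has valuation at most $12$.

Modular forms modulo $2$ and the Shimura correspondence have recently been used in \cite{Zag,Prop1,Prop2} to prove the non-vanishing of central values of level one eigenforms and of certain quadratic twists, that is, of individual coefficients $c(D)$. Our Proposition \ref{prop:universal} belongs to the same circle of ideas. The relations considered here do have solutions, in weights $10$ and $14$, and to separate these from the other weights we have to work modulo $2^{13}$. For $N>1$ the argument is independent and much shorter. It uses the fact that $c(D)$ vanishes on a quadratic class modulo each prime dividing $N$.

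The paper is arranged as follows. Section \ref{sec:notation} fixes notation. Section \ref{sec:2adic} reviews forms of half-integral weight and $2$-adic modular forms, and constructs the polynomials just mentioned. In Section \ref{sec:equations} we state the precise result in level one and turn it into a system of equations. The test forms are chosen in Section \ref{sec:test}, and Section \ref{sec:computations} extracts from them the congruences that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:Lvalues} in Section \ref{sec:application}. All the numerical input consists of Fourier coefficients of explicit classical forms, and it is listed in the Appendix.

\section{Notation}\label{sec:notation}

We write $M_k(N)$ and $S_k(N)$ for the spaces of modular forms and cusp forms of weight $k$ on $\Gamma_0(N)$, and $q=e^{2\pi i\tau}$. As usual, $\eta$ is Dedekind's function, $\Delta=\eta^{24}$, and $E_k$ is the Eisenstein series of level one with constant term $1$. We put $\theta(q)=\sum_{r\in\Z}q^{r^2}$. Recall that
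\begin{equation}\label{eq:mod2}
\theta\equiv 1, \qquad \Delta\equiv \sum_{r>0 \text{ odd}}q^{r^2} \pmod 2 .
\end{equation}

We fix an embedding $\overline{\Q}\subset\overline{\Q}_2$, and a finite extension $E$ of $\Q_2$ containing the coefficients of the finitely many forms under consideration. Let $\cO$, $\m$ and $\F$ be its ring of integers, maximal ideal and residue field, and let $v$ be the valuation with $v(2)=1$. The valuation of a vector is the least valuation of its entries. For scalars or vectors, $a\equiv b \pmod \delta$ means $v(a-b)\geq v(\delta)$, and $a\equiv b\pmod{\delta^2}$ means $v(a-b)\geq 2v(\delta)$.

Let $R=\cO[[u]][x,y]$. Its elements are functions of a point $\xi=(u,x,y)\in\m^3$. The symbol $\nabla$ denotes the gradient, or the Jacobian matrix, with respect to $(x,y)$ only. For $G\in R$ and $\delta\in\m^2$ (a pair of elements of $\m$), we will constantly use that
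\begin{equation}\label{eq:taylor}
G(\xi)\equiv G(\xi')\pmod{\xi-\xi'},\qquad G(\xi+(0,\delta))\equiv G(\xi)+\nabla G(\xi)\cdot\delta \pmod{\delta^2}.
\end{equation}

\section{Forms of half-integral weight and \texorpdfstring{$2$}{2}-adic modular forms}\label{sec:2adic}

\subsection{Kohnen newforms and their lifts}

By \cite{Kohnen}, the newform $f=\sum\lambda_f(n)q^n$ corresponds to a non-zero form
\[
h=\sum_{D>0,\ D\equiv 0,3\ (4)}c(D)q^D
\]
of weight $k-1/2$ and level $4N$. It is unique up to a scalar, and we take it to have algebraic coefficients. We set $c(D)=0$ for all other rational $D$. For every prime $\ell\nmid N$, including $\ell=2$, and every $D\equiv 0,3\pmod 4$,
\begin{equation}\label{eq:hecke}
c(\ell^2D)+\left(\frac{-D}{\ell}\right)\ell^{k-2}c(D)+\ell^{2k-3}c(D/\ell^2)=\lambda_f(\ell)c(D).
\end{equation}
We denote the operator on the left by $T(\ell^2)$. For every prime $p\mid N$ there is a sign $\epsilon_p$ such that
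\begin{equation}\label{eq:new}
c(p^2D)=\pm p^{k-2}c(D), \qquad\text{and}\qquad c(D)=0 \ \text{ if } \left(\frac Dp\right)=-\epsilon_p .
\end{equation}

The first Fourier--Jacobi coefficient of $F$ is the Jacobi cusp form $\phi(\tau,z)=\sum c(4n-r^2)q^ne^{2\pi irz}$ of weight $k$ and index $1$ (see \cite[\S\S5--6]{EZ} and \cite{Ibukiyama}). Hence the coefficient of $e^{2\pi i(n\tau+\tau')}$ in $F^\circ$ is
\[
\rho(n):=\sum_{r\in\Z}c(4n-r^2).
\]
We separate the terms with $r$ odd from those with $r$ even by setting
\[
p(n):=\sum_{r>0\text{ odd}}c(4n-r^2),\qquad P_c:=\sum_{n\geq1}p(n)q^n,\qquad b(n):=-\tfrac12\,c(4n).
\]
Then
\begin{equation}\label{eq:rho}
\frac12\sum_{n\geq 1}\rho(n)q^n=P_c-\theta\sum_{n\geq1}b(n)q^n,
\qquad
P_c(q^4)=\sum_{D\equiv 3\ (4)}c(D)q^D\cdot\sum_{r>0\text{ odd}}q^{r^2}.
\end{equation}
The series $P_c$ makes sense for any sequence $(c(D))_{D\equiv 3\,(4)}$. Its coefficient $p(n)$ involves only indices $D\equiv 3\pmod 8$ if $n$ is odd, and only indices $D\equiv7\pmod 8$ if $n$ is even.

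\subsection{\texorpdfstring{$2$}{2}-adic modular forms}\label{sec:katz}

We use $2$-adic modular forms in the sense of Serre \cite{Serre}, with scalars extended to $E$. The operators $\sum a_nq^n\mapsto\sum a_{2n}q^n$ and $q\mapsto q^2$ preserve the forms of weight $k$, the operator $q\,d/dq$ raises the weight by $2$, and $E_2$ has weight $2$ (see \cite[\S2.1]{Serre}). The ring of forms of even weight on $\Gamma_0(4)$ is generated by $E_2(\tau)-2E_2(2\tau)$ and $E_2(\tau)-4E_2(4\tau)$. So a form in $M_k(4)$ with algebraic coefficients is a $2$-adic modular form of weight $k$.

We also need Katz's ring $V\subset\Z_2[[q]]$ of generalized $2$-adic modular forms of level one \cite{Katz1,Katz2}. It has the following properties.
\begin{itemize}
\item[i)] The quotient $\Z_2[[q]]/V$ is torsion-free, and $V$ contains all $2$-adic modular forms with coefficients in $\Z_2$.
\item[ii)] The group $\Z_2^\times$ acts continuously on $V$ by diamond operators $\langle a\rangle$, and $\langle a\rangle=a^k$ on forms of weight $k$.
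\item[iii)] The invariants of $\Z_2^\times$ in $V/2V\subset\F_2[[q]]$ are $\F_2[\Delta]$.
\end{itemize}
The last property says that $V/2V$ is the ring of functions on the Igusa tower over the ordinary locus $\mathrm{Spec}\,\F_2[1/j]$; note that $1/j\equiv\Delta\pmod 2$.

\subsection{Modular forms modulo \texorpdfstring{$2$}{2}}

Let $\mathcal F\subset\F_2[[q]]$ be the span of the odd powers of $\Delta$. For an odd prime $\ell$, the operator $T_\ell:\sum s(n)q^n\mapsto\sum (s(\ell n)+s(n/\ell))q^n$ preserves $\mathcal F$ and is locally nilpotent on $\F_2[\Delta]$. In particular, $\lambda_f(\ell)\in\m$ if $N=1$. By \cite[Th\'eor\`eme 6.1]{NS}, the space $\mathcal F$ has a basis $m(a,b)$, $a,b\geq 0$, such that
\[
T_3m(a,b)=m(a-1,b),\qquad T_5m(a,b)=m(a,b-1),
\]
where terms with a negative index are zero, and such that $m(0,0)=\Delta$ is the only member involving $q^1$. Thus every $s\in\mathcal F\otimes\F$ has the expansion
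\begin{equation}\label{eq:NS}
s=\sum_{a,b\geq0}(T_3^aT_5^bs)(1)\cdot m(a,b).
\end{equation}
We will need the values $m(1,0)=\Delta^3$, $m(1,1)=\Delta^7$, $m(3,0)=\Delta^{11}$ and $m(1,2)=\Delta^{11}+\Delta^{19}$, which are listed in \cite[\S6]{NS}.

\subsection{Interpolation of the odd coefficients}

By an \emph{eigensequence} of even weight $k$ we mean a non-zero sequence $c=(c(D))_{D>0,\,D\equiv3\,(4)}$ in $E$ such that $P_c$ is a $2$-adic modular form of weight $k$, and such that $T(9)c=xc$ and $T(25)c=yc$ for some $x,y\in\m$. We attach to it the point
\[
\xi(c):=(3^{k-6}-1,\,x,\,y).
\]
If $c$ comes from a Jacobi form $\phi$ of weight $k$ and index $1$ on $\SL_2(\Z)$ or $\Gamma_0(2)$, then $P_c=\frac14(\phi(\tau,0)-\phi(\tau,\frac12))$ belongs to $M_k(4)$, by \cite[Theorem 1.3]{EZ}. In particular, when $N=1$ the odd coefficients of $h$ form an eigensequence.

\begin{proposition}\label{prop:universal}
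Let $\mathcal C$ be a finite set of eigensequences, of arbitrary even weights. There are polynomials $U_D\in\cO[u,x,y]$, for $D\equiv3\pmod 4$, such that $U_3=U_7=1$ and
\[
c(D)=U_D(\xi(c))\,c(j)\qquad\text{for all } c\in\mathcal C,\ j\in\{3,7\},\ D\equiv j \pmod 8 .
\]
They can be chosen so that
\begin{equation}\label{eq:linearterms}
\sum_{D\equiv3\ (8)}U_Dq^D\equiv\Delta^3+x\Delta^{11}+y(\Delta^{11}+\Delta^{19}) \quad\text{modulo the ideal } (\m,u,x^2,xy,y^2).
\end{equation}
\end{proposition}

\begin{proof}
Fix $j\in\{3,7\}$, and restrict every $c\in\mathcal C$ to the indices $D\equiv j\pmod 8$. This commutes with $T(9)$ and $T(25)$. It replaces $P_c$ by its odd or its even part, which is again a $2$-adic modular form of the same weight. Let $W$ be the $E$-span of the restricted sequences, and let $L\subset W$ be the lattice of sequences with values in $\cO$.

By \eqref{eq:rho}, the map $c\mapsto P_c$ embeds $W$ in $V\otimes E$, and $c$ is integral if and only if $P_c$ is. Hence $L=W\cap(V\otimes\cO)$, and the diamond operators preserve $L$. For odd $\ell$, define $T(\ell^2)$ on $W$ by the left side of \eqref{eq:hecke}, with $\ell^k$ replaced by $\langle\ell\rangle$. Put $\mathbf u=3^{-6}\langle3\rangle-1$. The operators $\mathbf u$, $T(9)$ and $T(25)$ preserve $L$, and their eigenvalues on the restriction of $c\in\mathcal C$ are the coordinates of $\xi(c)$. They therefore generate a commutative local $\cO$-algebra $\mathbb T$, with maximal ideal $\mathfrak n=(\m,\mathbf u,T(9),T(25))$.

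We view $L/\m L$ inside $\F[[q]]$ through $c\mapsto\sum c(D)q^D$. Let $Z$ be the kernel of $\mathbf u$ on $L/\m L$, and let $s\in Z$. Since $-1$ and $3$ generate $\Z_2^\times$ topologically, $P_s$ is fixed by all the diamond operators. So $P_s=\sum_{i\geq1}a_i\Delta^i$ is a polynomial in $\Delta$. By \eqref{eq:mod2} and \eqref{eq:rho}, we get $s=\sum a_i\Delta^{4i-1}\in\mathcal F\otimes\F$. Moreover,
\[
(T(\ell^2)s)(D)=s(\ell^2D)+\mathbf 1_{\ell\nmid D}\,s(D)+s(D/\ell^2)=(T_\ell^2s)(D).
\]
Only pairs with $3^a5^b\equiv j\pmod 8$ contribute to \eqref{eq:NS}. If $s$ is killed by $\mathfrak n$, then only pairs with $a,b\leq1$ contribute, so $s$ is a multiple of $\Delta^j$.

Let $\mathrm{ev}_D\in L^\vee=\mathrm{Hom}_{\cO}(L,\cO)$ be the functional $c\mapsto c(D)$. We have shown that $\mathrm{ev}_j$ is injective on the part of $L/\m L$ killed by $\mathfrak n$. Dually, it generates $L^\vee/\mathfrak nL^\vee$, and Nakayama's lemma gives $L^\vee=\mathbb T\cdot\mathrm{ev}_j$. Writing $\mathrm{ev}_D=U_D(\mathbf u,T(9),T(25))\,\mathrm{ev}_j$ proves the first assertion.

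Let now $j=3$. For $s\in Z$, formula \eqref{eq:NS} reads
\[
s=\sum_{a,b\geq0}(T(9)^aT(25)^bs)(3)\cdot m(2a+1,2b).
\]
Choose $M\geq1$ such that the terms with $a+b>M$ vanish for all $s\in Z$. Let $U_D^0\in\Z[x,y]$ lift the coefficient of $q^D$ in $\sum_{a+b\leq M}x^ay^bm(2a+1,2b)$; we may take $U_3^0=1$. Then $\mathrm{ev}_D-U_D^0(T(9),T(25))\,\mathrm{ev}_3$ vanishes on $Z$, so it lies in $(\m,\mathbf u)L^\vee=(\m,\mathbf u)\mathbb T\cdot\mathrm{ev}_3$. We can therefore choose $U_D\equiv U_D^0$ modulo $(\m,u)$, which gives \eqref{eq:linearterms}.
\end{proof}

\section{Vanishing pullbacks and a system of equations}\label{sec:equations}

The precise form of our result in level one is the following.

\begin{theorem}\label{thm:levelone}
Let $N=1$, and suppose that $\rho(n)=0$ for $1\leq n\leq25$. Then $k=10$ or $k=14$.
\end{theorem}

We apply Proposition \ref{prop:universal} to the set $\mathcal C$ consisting of the odd coefficients of $h$ and of the six test sequences of Section \ref{sec:test}, and we fix the resulting polynomials $U_D$. Put $P_n=\sum_{r>0\text{ odd}}U_{4n-r^2}$, the sum being over $r^2<4n$. Then $P_1=P_2=1$, and for $c\in\mathcal C$ we have
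\[
p(n)=c(3)P_n(\xi(c))\quad (n\text{ odd}),\qquad p(n)=c(7)P_n(\xi(c))\quad(n\text{ even}).
\]
Define $B_n',B_n''\in R$ by
\[
\sum_nB_n'q^n=\theta^{-1}\sum_{n\text{ odd}}P_nq^n,\qquad \sum_nB_n''q^n=\theta^{-1}\sum_{n\text{ even}}P_nq^n .
\]
Since $\theta^{-1}=1-2q+4q^2-8q^3+14q^4-24q^5+\cdots$ is congruent to $1$ modulo $2$, we have $B_n''\in2R$ for all odd $n$. For example,
\begin{equation}\label{eq:B}
B_3'=P_3+4,\qquad B_3''=-2,\qquad B_7''=-2P_6-8P_4-24 .
\end{equation}
Write $5=(-3)^\nu$ with $\nu\in\Z_2$. If $u=3^{k-6}-1$ with $k$ even, then $3^{k-2}=3^4(1+u)$ and $5^{k-2}=5^4(1+u)^\nu$. We introduce the pairs
\[
\Phi':=\big(B_9'-3^4(1+u)-x,\ B_{25}'+5^4(1+u)^\nu-y\big),\qquad \Phi'':=(B_9'',B_{25}''),\qquad \Phi_t:=\Phi'+t\Phi''.
\]

Suppose that $c\in\mathcal C$ comes from a Jacobi cusp eigenform with $\rho(n)=0$ for $n\leq25$, and that $c(3)=1$ and $c(7)=t$. By \eqref{eq:rho},
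\begin{equation}\label{eq:bn}
b(n)=B_n'(\xi(c))+tB_n''(\xi(c))\qquad(n\leq25).
\end{equation}
In particular $b(1)=1$, and the relations \eqref{eq:hecke} for $D=4$ and $\ell=3,5$ say precisely that
\begin{equation}\label{eq:surface}
\Phi_t(\xi(c))=0 .
\end{equation}
These two equations determine $x$ and $y$ in terms of $u$ and $t$:

\begin{lemma}\label{lem:isometry}
Let $t\in E$ with $2t\in\m$. Then $\Phi_t$ has entries in $R$, and $\nabla\Phi_t$ is congruent to the identity matrix modulo $(\m,u,x,y)$. If $\xi$ and $\xi'$ have the same first coordinate, then $v(\Phi_t(\xi)-\Phi_t(\xi'))=v(\xi-\xi')$.
\end{lemma}

\begin{proof}
The entries of $t\Phi''$ lie in $\m R$. By \eqref{eq:mod2}, \eqref{eq:rho} and \eqref{eq:linearterms},
\[
\sum_nB'_nq^n\equiv\Delta+x\Delta^3+y(\Delta^3+\Delta^5)\quad\text{modulo }(\m,u,x^2,xy,y^2).
\]
Modulo $2$, the series $\Delta^3$ and $\Delta^5$ have no exponent congruent to $1$ modulo $8$. So $\nabla B_9'$ and $\nabla B'_{25}$ vanish modulo $(\m,u,x,y)$, which proves the first claim. The second one follows from \eqref{eq:taylor}.
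\end{proof}

The Hecke operator at $2$ will give one more equation, namely $P_8(\xi(c))=2^{k-2}$. Our plan is to compute the valuation of $P_8$ along a curve of solutions of \eqref{eq:surface}, and then to show that $\xi(c)$ is too close to this curve for the valuation to change.

\section{Choice of the test forms}\label{sec:test}

\subsection{Three cusp forms}

Let $\phi_{-2,1}=(e^{2\pi iz}-2+e^{-2\pi iz})+O(q)$ be the standard weak Jacobi form of weight $-2$ and index $1$ (see \cite[\S9]{EZ}). As a function of $z$, it has a double zero at the lattice points and no other zero. Consider the Jacobi cusp forms
\[
\phi_6=\eta(\tau)^8\eta(2\tau)^8\phi_{-2,1},\qquad \phi_{10}=\Delta\phi_{-2,1},\qquad\phi_{14}=\Delta E_4\phi_{-2,1}.
\]
The first one is on $\Gamma_0(2)$. It is cuspidal because $\eta(\tau)^8\eta(2\tau)^8$ has order greater than $1/4$ in $q$ at both cusps. The other two have level one.

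Each $\phi_k$ spans the space of Jacobi cusp forms of its weight, index and level. Indeed, $S_6(2)=S_{10}(1)=S_{14}(1)=0$, so any such form vanishes at $z=0$. It is therefore $\phi_{-2,1}$ times an element of $S_8(2)$, $S_{12}(1)$ or $S_{16}(1)$, and these spaces are one-dimensional. Hence the $\phi_k$ are eigenforms at $3$ and $5$, and their odd coefficients are eigensequences $c_6$, $c_{10}$, $c_{14}$. They satisfy $c(3)=1$ and $\rho(n)=0$ for all $n$, so \eqref{eq:bn} and \eqref{eq:surface} hold for them. We put $\xi_k=\xi(c_k)$. The points $\xi_k$ and the values $t=c(7)$ are
\[
\begin{array}{c|rrr|r}
 & u & x & y & t\\ \hline
c_6 & 0 & -156 & 870 & 0\\
c_{10} & 80 & -4284 & -1025850 & -16\\
c_{14} & 6560 & -195804 & -741989850 & 224
\end{array}
\]
The three points are congruent to $(0,4,6)$ modulo $32$. From the expansions in the Appendix,
\begin{equation}\label{eq:cuspvalues}
\begin{gathered}
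P_3(\xi_6)=-12,\qquad P_4(\xi_{10})=16,\qquad P_4(\xi_{14})=-\tfrac{128}{7},\qquad P_8(\xi_{10})=2^8,\qquad P_8(\xi_{14})=2^{12},\\
B_7''(\xi_{14})=1600,\qquad \Phi''(\xi_{14})\equiv32\,(1,4)\pmod{2^8}.
\end{gathered}
\end{equation}
Moreover, $b(3)=-8$ and $b(7)=0$ for $\phi_6$, and $b(7)=-6272$ for $\phi_{10}$.

\subsection{Three Eisenstein series}

Let $H(r,D)$ be Cohen's numbers \cite{Cohen}. For even $k\geq4$, the sequence $e_k(D)=H(k-1,D)$ gives the coefficients of a multiple of the Jacobi--Eisenstein series of weight $k$ and index $1$. Its eigenvalue under $T(\ell^2)$ is $1+\ell^{2k-3}$ (see \cite[\S\S2, 4]{EZ}). We will use $e_6$, $e_{14}$, and the sequence
\[
e_6^*(D):=D\,e_4(D).
\]
By \eqref{eq:hecke}, the latter is an eigenvector of the operator $T(\ell^2)$ of weight $6$, with eigenvalue $\ell^2(1+\ell^5)$. Since $\sum_{r>0\text{ odd}}q^{r^2/4}=\eta(4\tau)^2/\eta(2\tau)$, we have
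\[
P_{e_6^*}=4q\frac{d}{dq}P_{e_4}-\frac{4E_2(4\tau)-E_2(2\tau)}{3}\,P_{e_4},
\]
so $e_6^*$ is an eigensequence of weight $6$. The relative positions of our six points are given by
\begin{equation}\label{eq:positions}
\begin{aligned}
\xi(e_{14})-\xi_{14}&=2^7(0,w), & w&\equiv(15,4)\pmod{32},\\
\xi(e_6)-\xi_6&=2^7(0,w'), & w'&=(155,15252)\equiv21w\pmod{32},\\
\xi(e_6)-\xi(e_6^*)&=2^4(0,w''), & w''&=(1093,117186)\equiv(5,2)\pmod{16}.
\end{aligned}
\end{equation}
The first line defines the vector $w$. From the Appendix,
\begin{equation}\label{eq:eisvalues}
\begin{gathered}
P_8(\xi(e_6))=2^{10},\qquad P_8(\xi(e_6^*))=2^8,\qquad P_8(\xi(e_{14}))\equiv2^{12}\pmod{2^{20}},\\
\Phi'(\xi(e_6))\equiv2^7\cdot5\,(1,4)\pmod{2^{10}}.
\end{gathered}
\end{equation}

\section{Computation of derivatives and valuations}\label{sec:computations}

\subsection{Derivatives at the test points}

\begin{lemma}\label{lem:gradients}
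Let $\xi$ be any point congruent to $\xi_{14}$ modulo $8$. Then:
\begin{itemize}
\item[i)] $\nabla P_8(\xi_{14})\cdot w\equiv0\pmod{2^7}$;
\item[ii)] $\nabla P_8(\xi)\equiv0\pmod 8$;
\item[iii)] $P_8(\xi_6)\equiv2^{10}\pmod{2^{12}}$;
\item[iv)] $\nabla\Phi'(\xi)\cdot w\equiv(1,4)\pmod 8$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we apply \eqref{eq:taylor} to one of the pairs of points in \eqref{eq:positions}.

The values of $P_8$ at $\xi(e_{14})$ and at $\xi_{14}$ agree modulo $2^{14}$, and this gives i).

The values of $P_8$ at $\xi(e_6)$ and at $\xi(e_6^*)$ agree modulo $2^8$, and both points are congruent to $\xi_{14}$ modulo $16$. Hence $\nabla P_8(\xi_{14})\cdot w''\equiv0\pmod{16}$. Writing $\nabla P_8(\xi_{14})=(A,B)$, we thus have $-A+4B\equiv5A+2B\equiv0\pmod{16}$. It follows that $22B\equiv0\pmod{16}$, and so $A\equiv B\equiv0\pmod 8$. This proves ii).

Since $\xi_6\equiv\xi_{14}$ and $w'\equiv21w$ modulo $32$, part i) gives $\nabla P_8(\xi_6)\cdot w'\equiv0\pmod{32}$. Hence $P_8(\xi_6)\equiv P_8(\xi(e_6))\pmod{2^{12}}$, which is iii).

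Finally, $\Phi'(\xi_6)=0$ by \eqref{eq:surface}, because $t=0$ for $c_6$. So \eqref{eq:eisvalues} gives $\nabla\Phi'(\xi_6)\cdot w'\equiv5\,(1,4)\pmod 8$. As $w'\equiv5w\pmod 8$, we obtain iv).
\end{proof}

\subsection{A curve through the three cusp forms}

The polynomial
\[
Q(u):=\frac{u(u-5615)}{27675}\in\Z_2[u]
\]
takes the values $0$, $-16$, $224$ at $u=0$, $80$, $6560$, and $v(Q(u))=v(u)$ for $u\in\m$. Consider the system $\Phi'+Q(u)\Phi''=0$ in the unknowns $x,y$. It is satisfied at $\xi_6$, and its Jacobian is invertible by Lemma \ref{lem:isometry}. By Hensel's lemma it has a solution $X(u),Y(u)$ in the maximal ideal of $\cO[[u]]$. Put
\[
\Xi(u):=(u,X(u),Y(u)).
\]
By \eqref{eq:surface} and Lemma \ref{lem:isometry}, we have $\Xi(0)=\xi_6$, $\Xi(80)=\xi_{10}$ and $\Xi(6560)=\xi_{14}$. Restricting our functions to this curve gives power series in $\cO[[u]]$:
\[
\pi_n(u):=P_n(\Xi(u)),\qquad \beta_n(u):=B_n'(\Xi(u))+Q(u)B_n''(\Xi(u)).
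\]

\begin{proposition}\label{prop:curve}
Let $u\in8\Z_2$, and put $\mu=v(u-6560)\geq3$. Then:
\begin{itemize}
\item[i)] $v(\pi_4(u))=\mu$ if $\mu\leq6$;
\item[ii)] $v(\pi_8(u))=2\mu$ if $\mu\leq5$, and $v(\pi_8(u))=12$ if $\mu\geq7$;
\item[iii)] $v(\beta_3(u))\geq3$ and $v(\beta_7(u))\geq6$, with $v(\beta_7(u))=8$ if $\mu=6$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $d=u-6560$. An element of $\cO[[u]]$ vanishing at $a\in\m$ is divisible by $u-a$. So the values in Section \ref{sec:test} give
\begin{align*}
\pi_4(u)&=-\tfrac{128}{7}+d\,G_1(u),\\
\pi_8(u)&=2^{12}+d\left(\tfrac{16}{27}+(u-80)G_2(u)\right),\\
\beta_7(u)&=u\left(-\tfrac{392}{5}+(u-80)G_3(u)\right),
\end{align*}
with $G_1,G_2,G_3\in\cO[[u]]$. From $\pi_4(80)=16$ we get $G_1(80)=-1/189$. Hence $G_1$ is a unit, and i) follows.

Next, $\pi_8(0)=2^{12}+2^9(1025\,G_2(0)-205/27)$. By Lemma \ref{lem:gradients} iii), the expression in brackets is congruent to $2$ modulo $8$. Therefore $G_2(u)\equiv G_2(0)\equiv1\pmod 8$. Since $u-80=d+16\cdot405$, we can write
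\[
\pi_8(u)=2^{12}+d^2G_2(u)+16d\left(\tfrac1{27}+405\,G_2(u)\right).
\]
The last bracket is congruent to $3+5\equiv0$ modulo $8$. So the three terms have valuations $12$, $2\mu$ and at least $\mu+7$, which proves ii).

The first bound in iii) holds because $\beta_3(0)=-8$, and the second one is clear from the formula for $\beta_7$. If $\mu=6$, then $v(u)=5$ and $v(u-80)=4$. As $v(392)=3$, we get $v(\beta_7(u))=8$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In the three exceptional cases $S_k(N)=0$, and so $F^\circ=0$. For the converse, recall that $F^\circ=0$ implies $\rho(n)=0$ for all $n$. Throughout this section we write $\lambda=\lambda_f(2)$ and $\varepsilon=2^{k-2}$.

\subsection{Level one}

We prove Theorem \ref{thm:levelone}. Let $N=1$, so that $k\geq10$, and assume that $\rho(n)=0$ for $n\leq25$. Let $\xi=(u,x,y)$ be the point attached to $h$. Then
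\[
\mu:=v(u-6560)=v(3^{k-6}-3^8)=2+v(k-14)\geq3 .
\]

\medskip
\noindent\textbf{Step 1: the relations at $2$.} For $\ell=2$ and $D=3,4,7,8$, equation \eqref{eq:hecke} reads
\begin{equation}\label{eq:T2}
-2b(3)=(\lambda+\varepsilon)c(3),\qquad b(4)=\lambda b(1),\qquad -2b(7)=(\lambda-\varepsilon)c(7),\qquad b(8)=\lambda b(2).
\end{equation}
By \eqref{eq:rho} and \eqref{eq:B}, we have $b(3)=c(3)B_3'(\xi)-2c(7)$. If $c(3)=0$, the first relation would give $c(7)=0$. All the odd coefficients of $h$ would then vanish, by Proposition \ref{prop:universal}. This is impossible, since $\tau\mapsto-1/\tau$ mixes the two components in the theta decomposition of $\phi$ (see \cite[\S5]{EZ}).

So we may assume that $c(3)=1$, and we put $t=c(7)$. Now \eqref{eq:bn} and \eqref{eq:surface} hold, and $b(1)=1$, $b(2)=t-2$. By \eqref{eq:rho} and \eqref{eq:T2},
\[
p(4)=b(4)+2b(3)=-\varepsilon,\qquad p(8)=b(8)+2b(7)+2b(4)=\varepsilon t .
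\]
As $p(4)=tP_4(\xi)$, we see that $t\neq0$. Eliminating also $\lambda$ from the first and third relations in \eqref{eq:T2}, we arrive at
\begin{equation}\label{eq:three}
tP_4(\xi)=-\varepsilon,\qquad P_8(\xi)=\varepsilon,\qquad b(7)=t\,(b(3)+\varepsilon).
\end{equation}

We claim that $2t\in\m$. We may suppose that $v(t)<0$. Then $b(3)+\varepsilon=t^{-1}B_7'(\xi)+B_7''(\xi)$ lies in $\m$. On the other hand $b(3)=P_3(\xi)+4-2t$, and $P_3(\xi)\in\m$ because $P_3(\xi_6)=-12$. The claim follows.

\medskip
\noindent\textbf{Step 2: the distance to the curve.} Put
\[
\xi_0=\Xi(u),\qquad s=t-Q(u),\qquad \xi=\xi_0+(0,\delta).
\]
We have $\Phi_t(\xi)=0$ and $\Phi_t(\xi_0)=s\,\Phi''(\xi_0)$. So Lemma \ref{lem:isometry} gives $v(\delta)=v(s)+v(\Phi''(\xi_0))$. Now $\xi_0\equiv\xi_{14}\pmod{2^\mu}$, and $B_n''\in2R$ for odd $n$. Hence \eqref{eq:cuspvalues} yields
\begin{equation}\label{eq:delta}
v(\delta)\geq v(s)+\min(5,\mu+1)\geq v(s)+4,\qquad B_7''(\xi_0)\equiv0\pmod{16}.
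\end{equation}
For odd $n$ we have $B_n'+tB_n''\in R$, and so $b(n)\equiv\beta_n(u)+sB_n''(\xi_0)\pmod\delta$ for $n=3,7$. That is,
\begin{equation}\label{eq:b3b7}
b(3)\equiv\beta_3(u)-2s,\qquad b(7)\equiv\beta_7(u)\pmod{16s}.
\end{equation}

Suppose that $v(s)<2$. Then $v(t)=v(s)$, and $v(b(3)+\varepsilon)=1+v(s)$ by Proposition \ref{prop:curve} iii). By \eqref{eq:three}, we get $v(b(7))=1+2v(s)$. But \eqref{eq:b3b7} and Proposition \ref{prop:curve} iii) give $v(b(7))\geq4+v(s)$, a contradiction. Therefore
\[
v(s)\geq2,\qquad\text{and so}\qquad v(\delta)\geq6,\quad\text{with } v(\delta)\geq7\text{ if }\mu\geq4 .
\]
By \eqref{eq:taylor} and \eqref{eq:three},
\begin{equation}\label{eq:key}
2^{k-2}\equiv\pi_8(u)+\nabla P_8(\xi_0)\cdot\delta\pmod{\delta^2}.
\end{equation}
In particular, Lemma \ref{lem:gradients} ii) gives
\begin{equation}\label{eq:keyweak}
2^{k-2}\equiv\pi_8(u)\pmod{8\delta}.
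\end{equation}

\medskip
\noindent\textbf{Step 3: the cases $\mu=3,4$.} Here $v(8\delta)\geq9>2\mu$. By \eqref{eq:keyweak} and Proposition \ref{prop:curve} ii), we have $k-2=2\mu$. Since $k\geq10$, this forces $k=10$.

\medskip
\noindent\textbf{Step 4: the cases $\mu=5,6$.} Here $k\geq22$. As $v(\delta)\geq7$, Proposition \ref{prop:curve} i) gives $v(P_4(\xi))=\mu$. Hence $v(t)=k-2-\mu\geq14$ by \eqref{eq:three}.

If $\mu=5$, then $v(Q(u))=v(u)\geq6$. So $v(s)\geq6$ and $v(\delta)\geq11$. Now \eqref{eq:keyweak} gives $k-2=10$, which is absurd.

If $\mu=6$, then $v(s)=v(u)=5$. By \eqref{eq:b3b7} and Proposition \ref{prop:curve} iii), the number $b(3)$ is integral and $v(b(7))=8$. This contradicts the last equation in \eqref{eq:three}, since $v(t)\geq14$.

\medskip
\noindent\textbf{Step 5: the case $\mu\geq7$.} Now \eqref{eq:keyweak} is not precise enough, and we need the direction of $\delta$. Let $J=\nabla\Phi_t(\xi_0)\in\GL_2(\cO)$. Since $v(t)\geq2$, we have $J\equiv\nabla\Phi'(\xi_0)\pmod 8$. So \eqref{eq:cuspvalues} and Lemma \ref{lem:gradients} iv) give
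\[
\Phi''(\xi_0)\equiv\Phi''(\xi_{14})\equiv32\,(1,4)\equiv32\,Jw\pmod{2^8}.
\]
On the other hand, $0=\Phi_t(\xi)\equiv s\,\Phi''(\xi_0)+J\delta\pmod{\delta^2}$, and $2v(\delta)\geq v(s)+12$ by \eqref{eq:delta}. Therefore
\[
\delta\equiv-32\,s\,w\pmod{2^8s}.
\]
As $\xi_0\equiv\xi_{14}\pmod{2^7}$, parts i) and ii) of Lemma \ref{lem:gradients} show that $\nabla P_8(\xi_0)\cdot\delta\equiv0\pmod{2^{11}s}$. Recall that $v(s)\geq2$ and $2v(\delta)\geq14$. Thus \eqref{eq:key} becomes
\[
2^{k-2}\equiv\pi_8(u)\pmod{2^{13}}.
\]
By Proposition \ref{prop:curve} ii), the right side has valuation $12$. Hence $k=14$, and Theorem \ref{thm:levelone} is proved. \hfill$\square$

\subsection{Levels divisible by \texorpdfstring{$3$, $5$ or $7$}{3, 5 or 7}}

Let $p\in\{3,5,7\}$ divide $N$, and assume that $\rho(n)=0$ for all $n$. This says that the even part of $\theta(q)h(q)$ is zero. Since the even part of $\theta(q)$ is $\theta(q^4)$, it is equivalent to
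\[
h=\theta(-q)\,G(q),\qquad G\in q^3\C[[q^4]].
\]
Let $K=\C((q^{4p}))$. Let $S$ be the $K$-vector space of all $G\in q^3\C((q^4))$ such that $\theta(-q)G$ has no exponent $D$ with $(\frac Dp)=-\epsilon_p$. By \eqref{eq:new}, our series $G$ lies in $S$. We will use the classical identity (see for instance \cite{LO})
\[
\Theta(q):=\theta(-q)\prod_{n\geq1}(1-q^{4n})^2=\sum_{n\geq1}\Big(\frac n3\Big)\,n\,q^{(n^2-1)/3}.
\]

\begin{lemma}\label{lem:S}
The space $S$ has dimension one over $K$. It is spanned by the following element, where $e\equiv3\pmod 4$:
\begin{itemize}
\item[a)] $q^e$ with $p\mid e$, if $\epsilon_p=1$;
\item[b)] $q^e$ with $e\equiv2\pmod 3$, if $p=3$ and $\epsilon_p=-1$;
\item[c)] $q^e\prod_{n\geq1}(1-q^{4n})^2$ with $3e\equiv1\pmod p$, if $p\in\{5,7\}$ and $\epsilon_p=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
These elements do lie in $S$; in case c), this is because $3$ is not a square modulo $5$ or $7$. It is enough to show that the leading exponent $D_0$ of any non-zero $G\in S$ is congruent to $e$ modulo $p$. Indeed, the $K$-linear map $S\to q^eK$ which keeps the exponents congruent to $e$ modulo $4p$ is then injective.

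Write $G=q^{D_0}\sum_{i\geq0}\gamma_iq^{4i}$ with $\gamma_0=1$. The coefficients of $\theta(-q)G$ at $D_0+4i$ and at $D_0+4i+1$ are $A_i$ and $-2A_i'$, where
\begin{equation}\label{eq:A}
A_i=\gamma_i+2\gamma_{i-1}+2\gamma_{i-4}+2\gamma_{i-9}+\cdots,\qquad A_i'=\gamma_i+\gamma_{i-2}+\gamma_{i-6}+\gamma_{i-12}+\cdots .
\end{equation}
Since $A_0=A_0'=1$, both $D_0$ and $D_0+1$ must be allowed residues. Apart from $D_0\equiv e$, this leaves three possibilities.
\begin{itemize}
\item If $p=5$, $\epsilon_p=1$ and $D_0\equiv4$, then $A_1=A_2=A_2'=0$. This gives $\gamma_1=-2$, and both $\gamma_2=4$ and $\gamma_2=-1$.
\item If $p=7$, $\epsilon_p=1$ and $D_0\equiv1$, then $A_1=A_1'=0$. But $A_1-A_1'=2$.
\item If $p=7$, $\epsilon_p=-1$ and $D_0\equiv6$, then $A_1'=A_2'=A_3=A_4=A_4'=0$. This gives $\gamma_1=0$, $\gamma_2=-1$, $\gamma_3=2$, and both $\gamma_4=-6$ and $\gamma_4=1$.
\end{itemize}
Each of them is contradictory.
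\end{proof}

It remains to compare this description with the relation \eqref{eq:hecke} at $\ell=2$, that is,
\begin{equation}\label{eq:T2N}
c(4D)+\Big(\frac{-D}{2}\Big)\varepsilon\,c(D)+2\varepsilon^2c(D/4)=\lambda c(D)\qquad(D\equiv0,3\bmod 4).
\end{equation}
Let $D_0$ be the leading exponent of $h$, normalize $c(D_0)=1$, and keep the notation of \eqref{eq:A}.

\medskip
\noindent\textbf{Cases a) and b).} Here $\gamma_1=\gamma_2=0$. Writing $D_0=4n-1$, we get $c(4n)=c(4(n+2))=-2$. One of $n$ and $n+2$ is congruent to $0$ or $3$ modulo $4$, and by \eqref{eq:T2N} it must be at least $D_0$. So $n+2\geq4n-1$, that is, $D_0=3$. We are therefore in case a) with $p=3$, and $\gamma_i=0$ unless $3\mid i$. Now \eqref{eq:A} gives
\[
c(7)=2,\qquad c(12)=-2,\qquad c(27)=\gamma_6,\qquad c(28)=-2(\gamma_6+1).
\]
Taking $D=3$ in \eqref{eq:T2N} gives $\lambda=-2-\varepsilon$, and then $D=7$ gives $\gamma_6=1+2\varepsilon$. By \eqref{eq:new}, we conclude that $1+2^{k-1}=\pm3^{k-2}$. The only even solution is $k=4$, and then $\lambda=-6$.

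This argument applies in particular to the form $h_0$ attached to the newform in $S_6(3)$. Hence $h-h_0$ lies in $\theta(-q)q^3K$, satisfies \eqref{eq:T2N}, and has no term $q^3$. The computation of $D_0$ above used only the first two of these properties, so $h-h_0=0$. Thus $(N,k)=(3,4)$.

\medskip
\noindent\textbf{Case c).} Here $h=\Theta\cdot Y$ with $Y\in q^{D_0}\C[[q^{4p}]]$ and $3D_0\equiv1\pmod p$. Write $\Theta=\Theta_0+\Theta_1$, collecting the terms with $n$ odd and $n$ even respectively. The exponents of $\Theta_0$ are divisible by $8$, and $\Theta_1=-2q\,\Theta(q^4)$. Define $\tilde Y$ by $\tilde Y(q^4)=qY(q)$, so that
\[
\sum_nc(4n)q^n=-2\,\Theta\,\tilde Y .
\]
Let $\tilde Y_j$ be the part of $\tilde Y$ with exponents congruent to $j$ modulo $4$. Let $Y^\chi$ be obtained from $Y$ by multiplying the coefficient of $q^D$ by $(\frac{-D}{2})$. The parts of \eqref{eq:T2N} with $D\equiv3$ and with $D\equiv0\pmod 4$ are
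\begin{align*}
-2(\Theta_0\tilde Y_3+\Theta_1\tilde Y_2)+\varepsilon\,\Theta_0Y^\chi&=\lambda\,\Theta_0Y,\\
-2(\Theta_0\tilde Y_0+\Theta_1\tilde Y_3)-\varepsilon^2\,\Theta_1\,q^{-1}Y(q^4)&=\lambda\,\Theta_1Y .
\end{align*}
Since $4D_0-1\equiv D_0\pmod p$, the series $Y$, $Y^\chi$, $\tilde Y_j$ and $q^{-1}Y(q^4)$ all lie in $q^{D_0}\C((q^p))$. The series $\Theta_0$ and $\Theta_1$ have leading exponents $0$ and $1$, so they are linearly independent over $\C((q^p))$. Comparing the coefficient of $\Theta_0$ in the first equation with that of $\Theta_1$ in the second, we find
\[
\varepsilon\,Y^\chi=\lambda Y+2\tilde Y_3=-\varepsilon^2q^{-1}Y(q^4).
\]
The two outer series have leading exponents $D_0$ and $4D_0-1$, a contradiction. This completes the proof of Theorem \ref{thm:main}. \hfill$\square$

\section{Application to central values}\label{sec:application}

For odd squarefree $N$, the Petersson norm of the pullback has an expansion
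\begin{equation}\label{eq:norm}
\langle F^\circ,F^\circ\rangle=\sum_gC(f,g)\,L(f\otimes\Ad(g),k-1),
\end{equation}
where $g$ runs through the normalized newforms of weight $k$ and level dividing $N$, and the $C(f,g)$ are explicit non-negative constants. For $N=1$, this is the consequence of Ichino's formula \cite{Ichino} recorded in \cite{LY}. In general it is the norm formula of \cite[Section 2]{AD25}, which rests on the central value formulae of Chen \cite{Chen} and of Pal and de Vera-Piquero \cite{PdV1,PdV2}.

\begin{proof}[Proof of Theorem \ref{thm:Lvalues}]
By Theorem \ref{thm:main}, the left side of \eqref{eq:norm} is positive. Hence at least one term on the right is non-zero.
\end{proof}

We end with two reformulations of Theorem \ref{thm:main} in level one.
\begin{itemize}
\item[i)] Igusa's cusp form $\chi_{10}$ vanishes on $\cH\times\cH$. So the only Saito--Kurokawa eigenforms divisible by $\chi_{10}$ are those of weights $10$ and $14$.
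\item[ii)] For $k\neq10,14$, the subspace $M_{k-10}(1)\cdot\phi_{10}$ of the Jacobi cusp forms of weight $k$ and index $1$ contains no non-zero Hecke-stable subspace, although it has about half of the total dimension.
\end{itemize}

\appendix

\section{Fourier coefficients of the test forms}

We record the expansions from which \eqref{eq:cuspvalues} and \eqref{eq:eisvalues} are read off.

\subsection*{The cusp forms}

For a Jacobi form $G(\tau)\phi_{-2,1}$ one has $P_c=G(\tau)\,\eta(2\tau)^4/\eta(\tau)^8$. The first coefficients $p(n)$ are
\[
\begin{array}{c|rrrrrrrr}
n&1&2&3&4&5&6&7&8\\ \hline
c_6&1&0&-12&0&54&0&-88&0\\
c_{10}&1&-16&100&-256&-154&2496&-4536&-4096\\
c_{14}&1&224&-1580&-4096&64406&-165504&-129816&917504
\end{array}
\]
The coefficients $b(n)$ are obtained on dividing by $\theta$. The eigenvalues are $x=c(27)$ and $y=c(75)-5^{k-2}$. They are those of the newforms spanning $S_{10}(2)$, $S_{18}(1)$ and $S_{26}(1)$.

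For $c_{14}$, the coefficients $p(10),p(12),\dots,p(24)$ are
\begin{gather*}
-4021440,\quad 23248896,\quad -57275648,\quad -16777216,\\
250496352,\quad -330915840,\quad 430412928,\quad -677904384 .
\end{gather*}
Dividing the even part of $P_{c_{14}}$ by $224\,\theta$, we find $B_7''(\xi_{14})=1600$ and
\[
\Phi''(\xi_{14})=-\tfrac{32}{7}\,(417,\ 579900).
\]

\subsection*{The Eisenstein series}

For $c\in\mathcal C$ with $c(7)\neq0$ we have $P_8(\xi(c))=(c(7)+c(23)+c(31))/c(7)$. If $-D$ is a fundamental discriminant, then $H(r,D)=L(1-r,\chi_{-D})$. The values that we need are
\[
\begin{array}{c|ccccc}
D&3&7&11&23&31\\ \hline
H(3,D)&-2/9&-16/7&-6&-48&-96\\
H(5,D)&2/3&32&2550/11&6816&25920
\end{array}
\]
together with $H(13,7)=2^5\cdot46095331$ and
\[
H(13,7)+H(13,23)+H(13,31)=2^{12}H(13,7)+2^{25}\cdot8193\cdot657931 .
\]
This gives the three values of $P_8$ in \eqref{eq:eisvalues}. The vector $w$ in \eqref{eq:positions} is
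\[
w=(6619443791,\ 2328306442335492).
\]

Finally, the odd part of $P_{e_6}/e_6(3)$ lies in $M_6(4)$. Comparing coefficients up to $q^3$ shows that it equals $P_{c_6}+\frac{3968}{11}\Psi$, where $\Psi=\eta(4\tau)^{24}/\eta(2\tau)^{12}$. The coefficients of $q^3,q^5,\dots,q^{25}$ in $\Psi$ are
\[
1,\ 12,\ 66,\ 232,\ 627,\ 1452,\ 2982,\ 5544,\ 9669,\ 16016,\ 25158,\ 38160,
\]
and the coefficients of $q^9$ and $q^{25}$ in $\Psi/\theta$ are $704$ and $4220160$. Since $\Phi'(\xi_6)=0$, we obtain
\[
\Phi'(\xi(e_6))=\tfrac{3968}{11}\,(704,\ 4220160)-2^7w'=2^7\cdot\tfrac{31}{11}\,(649,\ 4214748),
\]
which is congruent to $2^7\cdot5\,(1,4)$ modulo $2^{10}$.

\end{document}
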